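# The Grushko decomposition of a finite graph of finite rank free groups: its complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Grushko decomposition of a finite graph of finite rank free groups can be constructed in polynomial space, and deciding whether it is non-trivial is PSPACE-complete. Nevertheless, whether such a group is free can be decided in polynomial time.

## 1 Introduction

**Theorem 1.1** (Diao–Feighn [DF]). *If $G$ is given as the fundamental group of a finite graph $\mathcal G$ of finite rank free groups, then its Grushko decomposition $G\cong F_m*G_1*\dots*G_k$ can be computed.*

Here $F_m$ is free of rank $m$, and the $G_i$ are freely indecomposable and not free. The input lists the underlying graph, bases of the vertex and edge groups, and words defining the bonding maps. The output is $m$ together with a graph of free groups for each $G_i$. Let $N$ be the size of the input. Neither the graph nor the ranks are fixed. We prove:

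**Theorem 1.2.**

1. *The Grushko decomposition of $G$ can be computed in work space polynomial in $N$.*
2. *Deciding whether $G$ is freely decomposable is PSPACE-complete. This remains so when the underlying graph is a segment and all ranks and word lengths are bounded by an absolute constant.*
3. *Whether $G$ is free can be decided in time polynomial in $N$.*

*Parts (1) and (3) hold even if the bonding maps are given in compressed form, by straight-line programs.*

In (1) the output may be exponentially long, and it goes to a write-only tape. By (2), no algorithm for Theorem 1.1 runs in polynomial time unless P = PSPACE.

No complexity bound is given in [DF]. Touikan [To] extended Theorem 1.1 to finitely presented groups without 2-torsion whose word problem is solved. Groves–Wilton [GW] recognize free groups from a presentation and a solution to the word problem. These algorithms also come without complexity bounds. The closest earlier result is that of Suraj Krishna [SK], who computes the decomposition in polynomial time when the edge groups are cyclic. For general edge groups, each Whitehead minimization in [DF] takes polynomial time [RVW], but word lengths can grow exponentially as changes of basis pass along the graph.

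The proof has four steps.

First, we group the simplifications of [DF] at one vertex into a single operation whose result is independent of all choices (Section 3).

Second, we perform this operation in a number of moves polynomial in the *logarithm* of the word lengths (Sections 4 and 5). The moves descend from Whitehead's cut vertex lemma and extend the opening move of [SK], which rests on the link condition of Brady–Meier [BM]. The acceleration is in the spirit of [AHT]. This gives (1).

Third, we encode quantified Boolean formulas, using Barrington's commutator trick [Ba] much as in [BFLW] (Section 6). This gives (2).

Fourth, we show that if $G$ is free then every word met by the algorithm is highly compressible (Section 7). This uses an idea of Plandowski–Rytter [PR] and gives (3).

Section 2 describes the algorithm. Manipulations of words are collected in the appendix.

## 2 The algorithm

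### 2.1 Labeled graphs

A *labeled graph* is a finite graph whose oriented edges $x$ carry words $\lambda(x)$, with $\lambda(\bar x)=\lambda(x)^{-1}$. Its *length* $\ell$ is the total length of its labels. It is *tight* if, after subdivision into single letters, it immerses in the rose.

A *core graph* has no vertex of valence less than two. The conjugacy class of a non-trivial finitely generated subgroup of a free group is represented by a unique tight core graph, its *Stallings graph* [St]. Core graphs are stored with their valence two vertices erased, except for one on each circle component. The resulting edges are *arcs*.

Let $\kappa(\Gamma)$ be the sum of $2r-1$ over the components of $\Gamma$ of rank $r\ge1$. A core graph has at most $2\kappa$ arcs. Two facts are immediate:

- If $\Gamma\to\Gamma'$ is injective on $H_1$, then $\kappa(\Gamma)\le\kappa(\Gamma')$.
- Deleting an open edge of the core of $\Gamma$ lowers $\kappa$.

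### 2.2 Rigid subgroups

A *free splitting* of a group is a minimal action without inversions on a tree $T$, not a point, with trivial edge stabilizers. For a finitely generated subgroup $B$, let $T_B$ be the union of the axes of its hyperbolic elements. It is empty exactly when $B$ fixes a vertex.

Let $F$ be free of finite rank, and let $\mathcal H=(H_i)$ be a finite family of non-trivial finitely generated subgroups. Put $\Omega=\bigsqcup_i F/H_i$. For $A\le F$ and $\omega\in\Omega$, the stabilizer $A_\omega$ is finitely generated whenever $A$ is.

**Definition 2.1.** The *multiplicity* of an edge $\varepsilon$ in a free splitting $T$ of $A$ is the number of $\omega\in\Omega$ with $\varepsilon\subset T_{A_\omega}$. A non-trivial finitely generated $A\le F$ is *rigid* if every edge of every free splitting of $A$ has multiplicity at least two.

### 2.3 Cutting and unfolding

A *pair* is an immersion $C\to\Gamma$ of core graphs that takes edges to edges. The graph $\Gamma$ is labeled by non-empty words, injectively on the fundamental group of each component, and $C$ inherits these labels. We store each arc of $C$ as a word in the edges of $\Gamma$. The pair *represents* $(F,\mathcal H)$ if $\pi_1\Gamma=F$ and the components of $C$ carry the $H_i$.

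The *directions* at a vertex $u$ of $\Gamma$ are the oriented edges leaving it. Each vertex of $C$ over $u$ determines a set of at least two directions, its *star*. Stars are counted with multiplicity. The directions and stars form the *link* of $u$.

A *cut* is a partition of the directions at $u$ into two non-empty sets such that at most one star meets both. To *cut*, blow up $u$ to an edge $\varepsilon$ separating the two sets, and blow up $C$ correspondingly. Then delete $\varepsilon$ and its preimage, which is at most one edge, and pass to cores. This lowers $\kappa(\Gamma)$. Cuts correspond to the blowing up, unpulling, unkilling and cleaving of [DF].

Now partition the directions as $P\sqcup\{x\}\sqcup Q$, with $P$ and $Q$ non-empty. Suppose that at most one star meets both $P$ and $Q$, and that this *exceptional* star, if present, contains $x$. Then $P$ and $Q$ are complementary *sides along $x$*.

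To *unfold*, split $u$ into two vertices carrying $P$ and $Q$. Give each a copy of $x$, with the same label and the same terminal vertex. A vertex of $C$ over $u$ goes to the side that its star meets. The exceptional vertex is split, and its lift of $x$ is doubled, in the same way as $u$ and $x$. The result is a pair, and folding back is a homotopy equivalence on both graphs.

A pair with no cut and no side is *terminal*.

**Proposition 2.2.** *Suppose a terminal pair $C\to\Gamma$ is obtained by cutting and unfolding from a pair representing $(F,\mathcal H)$. Then the components of $\Gamma$ represent the conjugacy classes of maximal rigid subgroups. The components of $C$ descended from $H_i$ represent the $H_i$-conjugacy classes of non-trivial intersections $H_i\cap A$ with $A$ maximal rigid. These classes form a free factor system of $H_i$.*

### 2.4 The algorithm

Write $\varphi_e\colon G_e\to G_v$ for the bonding map of an oriented edge $e$ leaving $v$. A *state* $\sigma$ assigns to each edge a free factor system $\sigma(e)$ of $G_e$, stored as Stallings graphs.

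A state gives each $G_v$ the family of subgroups $\varphi_e(H)$, where $e$ leaves $v$ and $H\in\sigma(e)$. To *refine at $v$* is to replace each such $H$ by the free factor system of Proposition 2.2.

**Step 0.** Subdivide the loops of the underlying graph. Let $\sigma_0(e)=\{G_e\}$, or $\emptyset$ if $G_e$ is trivial.

**Step 1.** While refining at some vertex changes the state, do so.

**Step 2.** Each $\varphi_e(H)$ now lies in a maximal rigid subgroup. Form a graph of groups with a vertex for each conjugacy class of maximal rigid subgroups of each $G_v$, and an edge for each $H\in\sigma(e)$. Its bonding maps are restrictions of the $\varphi_e$, followed by conjugations. Output its components $\mathcal G_1,\dots,\mathcal G_k$ and
$$m=1-k-\chi(\mathcal G)+\sum_i\chi(\mathcal G_i),\qquad\text{where } \chi=\sum_v(1-\operatorname{rk}G_v)-\sum_e(1-\operatorname{rk}G_e).$$

Every change lowers the total $\kappa$ of the state, so there are $O(N)$ changes.

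**Theorem 2.3.** *The Grushko decomposition of $G$ is $F_m*\pi_1\mathcal G_1*\dots*\pi_1\mathcal G_k$. In particular, $G$ is free if and only if the final state is empty.*

### 2.5 Efficiency

A *straight-line program* (SLP) is a list of rules, each defining a word as a letter or as the concatenation of two earlier words. The *size* of a word is the least number of rules producing it. An *edit* is a concatenation, an inversion, the extraction of a subword, or a free reduction.

Consider a procedure whose input consists of at most $n$ words in at most $n$ letters, of total length at most $L$, and $\operatorname{poly}(n,\log L)$ further bits. It is *efficient* if it runs

- in work space $\operatorname{poly}(n,\log L)$ when words are written out, and
- in polynomial time when input and output words are given by SLPs.

The next lemma is proved in the appendix.

**Lemma 2.4.**

1. *Edits, substitutions, longest common prefixes, and locating or counting subwords of length at most two are efficient. So is* reading*: given a vertex of a tight graph and a reduced word, find the longest prefix that labels a path from that vertex, the endpoint of this path, and the sequence of edges it crosses.*
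2. *A word obtained by $M$ edits from words of total size $g$ has size $\operatorname{poly}(g,M)$.*
3. *Suppose an efficient procedure is iterated $M$ times, and $n,L$ bound all the data that occur. Then the iteration needs space $\operatorname{poly}(M,n,\log L)$. If the input SLPs and the sizes of all intermediate words are bounded by $g$, then it needs time $\operatorname{poly}(M,n,\log L,g)$ on SLPs.*

## 3 Trees

Call a pair *adapted* if, over each component of $\Gamma$, with fundamental group $A\le F$, the graph $C$ is the core of the cover with fiber the $A$-set $\Omega$. A pair representing $(F,\mathcal H)$ is adapted. Unfolding preserves this property. So does cutting, which restricts the cover to a subgraph.

**Lemma 3.1.** *If an adapted pair is terminal, then the fundamental group $A$ of each component of $\Gamma$ is rigid.*

*Proof.* We may assume that $\Gamma$ is connected. For $A_\omega\neq1$, let $K_\omega\subset\tilde\Gamma$ be its minimal subtree. The stars at a vertex of $\tilde\Gamma$ correspond to the $\omega$ for which $K_\omega$ contains that vertex.

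Suppose an edge $\varepsilon$ of a free splitting $T$ has multiplicity at most one. Map the vertices of $\tilde\Gamma$ equivariantly to vertices of $T$, and color each by the side of $\varepsilon$ on which it lands. Since $\varepsilon$ has trivial stabilizer, only finitely many edges have ends of different colors. Hence the ends of $\tilde\Gamma$ are colored. Both colors occur, because $\varepsilon$ lies on an axis.

If $\varepsilon\not\subset T_{A_\omega}$, then $A_\omega$ preserves a subtree $T'$ not containing $\varepsilon$. A translate $bz$ of a vertex $z\in T$ by $b\in A_\omega$ is separated from $T'$ by $\varepsilon$ only if $b^{-1}\varepsilon$ lies between $z$ and $T'$. This holds for finitely many $b$. As $K_\omega/A_\omega$ is finite, all ends of $K_\omega$ then have one color. So at most one $K_\omega$ has ends of both colors.

Call a direction *pure* if all ends beyond it have one color, and *mixed* otherwise. Let $Y$ be the finite forest of edges both of whose orientations are mixed.

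If $Y$ is empty, follow mixed directions from any vertex. The path cannot backtrack or go on forever, so it reaches a vertex whose directions are all pure. Their colors define a cut, a contradiction.

Otherwise let $u$ be a leaf of $Y$, and let $x$ point into $Y$. Every other direction at $u$ has mixed reverse, and so is pure. Both colors occur among these directions, since $\bar x$ is mixed. The two color classes are not sides along $x$. Hence the unique two-colored $K_\omega$ exists, contains $u$, and does not contain $x$. Applying this to two leaves of one component of $Y$ contradicts the convexity of $K_\omega$. ∎

*Proof of Proposition 2.2.* The edge $\varepsilon$ of a cut defines a free splitting $T$ of the group of its component, with all multiplicities at most one. A rigid subgroup $B$ of this group is elliptic, since otherwise $T_B$ would violate rigidity. So every rigid subgroup remains conjugate into a component of $\Gamma$.

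The final components are rigid by Lemma 3.1, and they form a free factor system of $F$. They therefore represent the maximal rigid subgroups. The description of $C$ follows because the pair is adapted. Finally, $C$ changes only by homotopy equivalences and by passing to subgraphs, so it gives a free factor system of each $H_i$. ∎

The next lemma is a form of the first step of [DF].

**Lemma 3.2.** *Suppose a finite connected graph of finite rank free groups has non-trivial edge groups, and each vertex group is rigid for its family of incident edge groups. Then its fundamental group $G$ has no free splitting.*

*Proof.* Let $S$ be the Bass–Serre tree, and let $\varepsilon$ be an edge of a free splitting $T$. The vertices and edges $s$ of $S$ with $\varepsilon\subset T_{G_s}$ form a subforest. It is finite, because $S/G$ and each $T_{G_s}/G_s$ are finite and $G$ acts freely on the edges of $T$. By rigidity all its vertices have valence at least two. So it is empty.

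Thus every vertex group fixes a vertex of $T$. A non-trivial subgroup fixes at most one vertex, so adjacent vertex groups fix the same one. Then $G$ fixes it, a contradiction. ∎

*Proof of Theorem 2.3.* Let $X(\sigma)$ be the 2-complex built from roses for the $G_v$ and one cylinder $\Sigma_H\times[0,1]$ for each $H\in\sigma(e)$. Here $\Sigma_H$ is the Stallings graph, and the cylinder is attached by $\varphi_e$ and $\varphi_{\bar e}$. Up to adding 1-cells for trivial edge groups, $X(\sigma_0)$ is a graph of spaces for $\mathcal G$.

The following modifications preserve the list of non-free Grushko factors of the fundamental groups of the components:

- (a) replacing vertex and edge graphs by homotopy equivalent ones, with corresponding attaching maps;
- (b) collapsing a square from a free face;
- (c) adding or deleting an isolated vertex, or a 1-cell that lies on no 2-cell.

Regard a pair $C\to\Gamma$ at $v$ as the vertex graph together with the ends of the incident cylinders. An unfolding is of type (a), and so is the blowup in a cut. If $\varepsilon$ has no preimage, deleting it is of type (c). If it has one preimage, it is a free face, because the underlying graph has no loops, and deleting it is of type (b). Passing to cores uses (a) and (c). The terminal $\Gamma$ represents a free factor system of $G_v$, so (c) and (a) restore the rose.

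Thus refining preserves the list of non-free factors. So does Step 2, where the same process is applied at each vertex without restoring the roses. By Lemma 3.2 the list is $\pi_1\mathcal G_1,\dots,\pi_1\mathcal G_k$. The formula for $m$ follows by comparing Euler characteristics. ∎

## 4 Folding

Linton [Li] gave a polynomial time compressed folding algorithm for a bounded number of generators; see [Ka] for an application to primitivity. We need a version in which that number varies.

**Proposition 4.1.** *There are efficient procedures for the following tasks.*

1. *Fold a connected labeled graph until it is tight, and locate the images of its vertices. Hanging trees containing none of these images are discarded. The new labels arise from the old by $\operatorname{poly}(n,\log L)$ edits.*
2. *Given $u_1,\dots,u_n$ and $w\in\langle u_1,\dots,u_n\rangle$, express $w$ as a word in the $u_i$. The expression has length at most $K|w|$, where $\log K$ is polynomial in $n$ and $\log\sum|u_i|$.*

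*Proof.* Mark each vertex by attaching a loop labeled by a new letter. These loops are removed at the end.

We work in rounds. To start a round, pass to the core, erase valence two vertices, reduce labels, and contract edges with empty label, until none of these applies. There are then $k=O(n)$ arcs. Number them from last to first so that, with $\Theta_j=e_1\cup\dots\cup e_j$, one of the following holds for each $j$:

- $e_j$ has an end of valence one in $\Theta_j$;
- $\Theta_j$ is a core graph, and $e_j$ is the longest of $e_1,\dots,e_j$.

Suppose $\Theta_{j-1}$ has been folded to a tight graph $\Lambda$. Add the ends of $e_j$ to $\Lambda$ as isolated vertices if they are absent. Read as much of $\lambda(e_j)$ as possible in $\Lambda$ from one end, and then as much of the remainder as possible from the other end. Fold these two parts onto $\Lambda$, and let $p,q$ be the points reached.

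If a middle part remains, its union with $\Lambda$ is tight, once its ends are folded together as far as possible in case $p=q$. If nothing remains, identify $p$ and $q$. This preserves tightness when $e_j$ has an end of valence one. In the other case we say that $e_j$ is *absorbed*, and we start a new round. A round without absorption finishes the job.

The rank drops $O(n)$ times. Between drops, all our operations are homotopy equivalences that send each unit edge to a unit edge or a point. For each power of two $t\le2(L+2n)$ put
$$\psi_t=\max_\Delta\bigl(\kappa(\Delta)-\ell(\Delta)/t\bigr),$$
where $\Delta$ runs over the subgraphs of the subdivided graph. By Section 2.1, $\psi_t$ does not decrease, and $0\le\psi_t=O(n)$.

Suppose $e_j$ is absorbed, and choose $t$ with $\ell(\Theta_j)<t\le2\ell(\Theta_j)$. A maximizing $\Delta$ at the start of the round contains $\Theta_j$. Otherwise, adding $\Theta_j$ would raise $\kappa$ by at least one and $\ell/t$ by less than one. The image of $\Delta$ is shorter by at least $\ell(e_j)\ge\ell(\Theta_j)/k$, so $\psi_t$ rises by at least $1/(2k)$. Hence there are $O(n^3\log(L+n))$ rounds. Each uses $\operatorname{poly}(n)$ edits, and (1) follows from Lemma 2.4.

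For (2), fold the rose with petals $u_i$. Give each edge a *tag*, a word in letters $y_i$, so that the tag of any based loop evaluates to its label under $y_i\mapsto u_i$. The marking loop is ignored. Tags are updated as follows.

- On subdivision, one piece keeps the tag. On erasing a vertex, tags are concatenated.
- When an end of $e_j$ is folded onto a path, the tag of that path is cancelled from that end of the tag of $e_j$.
- When the ends of a loop are folded together, the remaining loop keeps the tag.
- Before a non-loop edge is contracted, its tag is pushed onto the other edges at an end that is not the basepoint.

Each operation adds polynomially many rules to one common SLP for the tags, and multiplies their lengths by at most $\operatorname{poly}(n,L)$. Finally, read $w$ and substitute tags for edges. ∎

## 5 Unfolding

**Proposition 5.1.** *There is an efficient procedure that makes a pair terminal by cutting and unfolding. Suppose $\kappa(C)+\kappa(\Gamma)\le n$ and $\ell(C)+\ell(\Gamma)\le L$. Then the labels of the final arcs arise from those of the initial arcs by $\operatorname{poly}(n,\log L)$ edits, and $\ell(C)$ grows by a factor of at most $2^n$.*

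There are at most $n$ cuts, so the problem is to organize the unfoldings between them.

The *weight* $\operatorname{wt}$ of a vertex or edge of $\Gamma$ is its number of preimages in $C$. The weight of a set of directions is the number of stars meeting it. No move raises weights, so they are at most $L$. If there is no cut, all weights are at least two.

### 5.1 Links

Complementary sides $P,Q$ along $x$ split a link $\Lambda$ into links $\Lambda_P$ and $\Lambda_Q$. The link $\Lambda_P$ has directions $P\cup\{x\}$. Its stars are the restrictions of the stars meeting $P$. The link $\Lambda_Q$ is defined likewise.

**Lemma 5.2.** *Let $R$ be a side of $\Lambda_Q$ along $y$, with $x\notin R$. Then $R$ has the same weight in $\Lambda$. If $R$ is not a side of $\Lambda$, then $y=x$, the side $P$ has an exceptional star $c$ with $c\cap Q\subset R$, and $R$ has an exceptional star other than $c$.*

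*Proof.* The same stars meet $R$ in the two links, and only $c$ is altered. So $R$ is a side of $\Lambda$ unless $c$ exists, meets $R$, and is not exceptional for $R$ in $\Lambda_Q$. In that case the restriction of $c$ lies in $R\cup\{y\}$. Hence $y=x$ and $c\cap Q\subset R$. If $R$ had no exceptional star, it would be a side of $\Lambda$ with exceptional star $c$. ∎

A side is *minimal* if no proper subset is a side along any direction.

*If $P$ is minimal, then $\Lambda_P$ has no side.* Indeed, of two complementary sides of $\Lambda_P$, choose one that does not contain $x$. If both qualify, choose one that does not contain $c\cap P$. By Lemma 5.2 it is a side of $\Lambda$, and it is properly contained in $P$.

### 5.2 Steps

Fix a threshold $S$. An edge, vertex or side is *light* if its weight is less than $S$, and *heavy* otherwise.

Let $P_1$ be a light minimal side along $x$ in the link $\Lambda$ of $u$. Split it off. As long as the remaining link has a light minimal side that omits $x$ and is not a side of $\Lambda$, split that off too. Call the sides removed $P_1,\dots,P_j$. Let $P_{j+1}$ be the set of remaining directions other than $x$.

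**Lemma 5.3.** *All these splittings are along $x$, and one of the following holds.*

- *Type 0: $j=1$, and no star meets both $P_1$ and $P_2$.*
- *Type 1: there are distinct stars $c_1,\dots,c_j$ containing $x$ such that $c_i$ meets just the parts $P_i$ and $P_{i+1}$. Every other star meets only one part.*

*Proof.* For $i\ge2$, consider the last splitting, say that of $P_h$, before which $P_i$ was not a side. By Lemma 5.2, $P_h$ has an exceptional star $c_h$, and $P_i$ contains all that is left of $c_h$ apart from $x$. Inductively, if $h<i-1$ then these directions lie in $P_{h+1}$, which is impossible. So $h=i-1$. Lemma 5.2 now shows that $P_i$ is a side along $x$, with an exceptional star $c_i\ne c_{i-1}$. ∎

A *step* is the corresponding composition of $j$ unfoldings. It replaces $u$ by $u_1,\dots,u_{j+1}$ and $x$ by $x_1,\dots,x_{j+1}$. By Lemma 5.3, $P_{j+1}$ is also a side of $\Lambda$, and the unfoldings may begin with either $P_1$ or $P_{j+1}$.

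We only make steps after which all edge weights are at least two. This is automatic if there is no cut beforehand. Indeed, for $i=1$ or $j+1$, the weight of $x_i$ counts the stars meeting both $P_i$ and its complement. For other $i$ it counts at least $c_{i-1}$ and $c_i$.

On links, a step acts in two stages. First $\Lambda$ is split. Then, in the link $\Lambda'$ that contains $\bar x$, this direction is replaced by $\bar x_1,\dots,\bar x_{j+1}$, giving a link $\Lambda''$. This description is also valid when $x$ is a loop. In type 1 there are distinct stars $b_1,\dots,b_j$ such that $b_i$ receives just $\bar x_i$ and $\bar x_{i+1}$. Every other star that contained $\bar x$ receives one copy.

**Lemma 5.4.** *A side $R$ of $\Lambda''$ containing neither $\bar x_1$ nor $\bar x_{j+1}$ contains no $\bar x_i$. It is a side of $\Lambda'$ of the same weight.*

*Proof.* Let $R$ be a side along $y$. Suppose $\bar x_h,\dots,\bar x_l$ is a maximal interval of copies in $R$. The stars $b_{h-1}$ and $b_l$ meet $R$ without being contained in it, so both contain $y$. One of them is not exceptional, so $y$ is $\bar x_{h-1}$ or $\bar x_{l+1}$. But neither of these directions lies in both stars.

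Now identify the copies of $\bar x$. The conditions on stars persist, so $R$ is a side of $\Lambda'$ unless its complementary side becomes empty. In that case $\Lambda'$ has directions $R\cup\{\bar x\}$ and $y$ is a copy of $\bar x$. The stars containing another copy then all meet $R$ and are exceptional. There are at least two of them, a contradiction. ∎

Put
$$\Phi=\sum_{\text{edges }x}\log\operatorname{wt}x-\sum_{\text{vertices }u}\log\operatorname{wt}u .$$
Erasing a valence two vertex does not change $\Phi$, so $|\Phi|=O(n\log L)$.

**Lemma 5.5.** *Suppose every side has weight at least $\mu$ before a step, where $2\le\mu\le S$. Put $\mu'=\min(\mu,\operatorname{wt}x_1,\operatorname{wt}x_{j+1})$. Then every side has weight at least $\mu'$ afterwards, and $\Phi$ drops by at least $\frac13\log(\mu/\mu')$.*

*Proof.* By Lemma 5.4 it suffices to check the weights after the first stage. The links of $u_1,\dots,u_j$ then have no sides, by minimality. A minimal side at $u_{j+1}$ is heavy, or contains $x_{j+1}$, or is a side of $\Lambda$. This proves the first claim.

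Consider an unfolding with $\delta\in\{0,1\}$ exceptional stars that splits $u$ into $u',u''$ and $x$ into $x',x''$. With $g(a,b)=\log\frac{ab}{a+b-\delta}$, it lowers $\Phi$ by
$$g(\operatorname{wt}u',\operatorname{wt}u'')-g(\operatorname{wt}x',\operatorname{wt}x'').$$
This is non-negative, because $g$ is non-decreasing in each variable on $[1,\infty)^2$. Moreover,
$$a\,\frac{\partial g}{\partial a}=\frac{b-\delta}{a+b-\delta}\ge\frac13\qquad\text{if } a\le b \text{ and } b\ge2 .$$
In the first unfolding of the step, $u'$ and $u''$ have weight at least $\mu$. So the drop is at least $\frac13\log(\mu/\operatorname{wt}x')$. We may take $x'$ to be either $x_1$ or $x_{j+1}$. ∎

### 5.3 Phases

A *phase* starts from a pair that has a side but no cut, with valence two vertices erased. Let $s\ge2$ be the least weight of a side. Set $S=3s/2$ and $\mu=s$. Make steps, updating $\mu$ as in Lemma 5.5, while $\mu>7s/8$ and a light side exists.

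After a step, erase those of $u_1,\dots,u_j$ that have valence two. Let $u_{j+1}$ and $x_{j+1}$ inherit the names $u$ and $x$. Before each individually executed step we look for a cut. If there is one, we cut and begin afresh.

*Between two cuts there are $O(n\log L)$ phases.* Indeed, a phase ending with $\mu\le7s/8$ lowers $\Phi$ by at least $\frac13\log\frac87$. It lowers $\log s$ by at most three times the drop in $\Phi$. Any other phase, except the last, raises $\log s$ by at least $\log\frac32$. Since $2\le s\le L$, the bound follows.

When a light edge or vertex is split in two, one piece has weight at most $(3s+1)/4\le7s/8$. Therefore a step along a light edge ends the phase, and a light vertex has no side while the phase lasts.

A step is a *slide* if $P_i=\{f_i\}$ is a singleton for each $i\le j$, and $x$ remains heavy. A slide moves the initial ends of $f_1,\dots,f_j$ across $x$, and we keep their names. It changes neither their weights nor $\mu$. Call $(f_1,\dots,f_j)$ its *train* and $f_1$ its *leader*.

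Only $O(n)$ steps of a phase are not slides. Apart from the last step, each of them either makes a heavy edge light or creates a light vertex of valence at least three. No heavy edge is ever created, and such vertices last until the end of the phase.

We impose one rule: if $\{f_1\}$ is still a side after a slide, then the next step uses $P_1=\{f_1\}$. A *run* is a maximal sequence of consecutive slides with the same train and the same type.

**Lemma 5.6.** *A phase contains $O(n^3)$ runs.*

*Proof.* Consider a sequence of consecutive slides. By Lemma 5.4 and the stopping rule for a step, no new light singleton side appears. A leader is kept until it ceases to be a side. So there are $O(n)$ successive leaders.

Suppose a slide of type 1 along $x$ is followed by a slide along $y$ with the same leader. Put $f_{j+1}=\bar x$, so that $b_i$ contains $f_i$ and $f_{i+1}$. Some star other than $b_1$ contains $f_1$. It contains $y$ and no other $f_i$, so $y$ is not among the $f_i$.

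Hence $b_1$ is exceptional in the second slide, which therefore has type 1. Its side $P_2$, if split off, contains $f_2$. So it equals $\{f_2\}$ and has exceptional star $b_2$, and so on. As $f_{j+1}$ is heavy, the new train is an initial segment of the old one. Thus each leader accounts for $O(n)$ runs. ∎

### 5.4 Runs

A run may be exponentially long. We execute its first slide individually and the rest in $O(n)$ stretches.

Suppose a slide along $x$ has just been made. Let $\Gamma^\circ$ be the subgraph of heavy edges and $C^\circ$ its preimage. Let $V$ be the set of vertices of $C$ whose stars meet the train. In type 1, call $b_j\in V$ the *anchor*. It is the only member of $V$ whose star contains $\bar x$. In type 0 there is no anchor. Let $d\ge1$ be the number of other members of $V$.

By Lemmas 5.3 and 5.4, the run continues along an edge $y$ of $\Gamma^\circ$ exactly when $y$ remains heavy and the following holds:

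> $(*)$ The star of the anchor, if any, contains $y$. The star of every other member of $V$ consists of $y$ and members of the train.

Whether or not $(*)$ holds, we can move the train across $y$ and replace $C$ by the core of the corresponding cover. Each $a\in V$ then passes its train edges across the lift of $y$ at $a$. That lift is deleted from $C$ if $y$ is the only other direction at $a$. It is added if $a$ has other directions but lacks $y$. No further edge appears or disappears. If $y\ne\bar x$, the lift at the anchor is present afterwards, so the new anchor contains $\bar y$.

Now let $p$ be a path in $\Gamma^\circ$ with $xp$ reduced. Moving the train along $p$ lowers the number of edges of $C$ by at most $d$ per edge of $p$, with equality exactly when $(*)$ holds. Hence *the run continues along all of $p$ if and only if $C$ loses exactly $d|p|$ edges and all edges of $\Gamma^\circ$ are heavy at the end.*

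This test is efficient. Substitute $pf_i$ for $f_i$ in the words of the arcs of $C$, and apply Proposition 4.1 over the alphabet of edges of $\Gamma$.

It remains to find $p$. Choose $a\in V$ other than the anchor. If $a$ does not have valence one in $C^\circ$, the run is over. Otherwise, follow $C^\circ$ from $a$ to the next vertex of valence different from two. This gives an embedded path $\tilde p$.

During the run $C^\circ$ only loses edges, and the train edges at $a$ must follow $\tilde p$, deleting it as they go. Binary search finds the longest initial segment along which the run continues, and we move the train along its image at once. If this segment is proper, or ends at a vertex of valence one, the run is over. Otherwise the stretch lowers
$$\sum_{c\in C^\circ}\max(\operatorname{val}c-2,0),$$
which is at most $n$. So $O(n)$ stretches suffice.

### 5.5 Proof of Proposition 5.1

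We have used $\operatorname{poly}(n,\log L)$ *moves*, each a cut, a step or a stretch.

Each move is efficient. Stars and their multiplicities are found from the ends of the arcs and by counting subwords of length two. Every minimal side is a connected component of the hypergraph of stars after deleting one direction and at most one star containing it. Cuts are found similarly. By Lemma 2.4(3), it remains to bound lengths and sizes.

An unfolding does not increase $\sum_x(\operatorname{wt}x-1)\,|\lambda(x)|$. While all weights are at least two, this sum lies between $\ell(C)/2$ and $\ell(C)$, and $\ell(\Gamma)\le\ell(C)$. So $\ell(C)$ at most doubles between cuts.

Consider a stretch along $p$, or a step along $p=x$. As a labeled graph, $C$ changes only at the $j$ exceptional vertices. At the $i$th of them, the edges over $P_i$ are detached and joined to the end of the lift of $p$ by a new arc labeled $\lambda(p)$. The graph $\Gamma$ changes in the same way. For a stretch, $\lambda(p)$ is a product of $O(n)$ subwords of arc labels, because $\tilde p$ is embedded. A cut only subdivides, deletes and merges arcs. So each move uses $\operatorname{poly}(n)$ edits, and all labels have polynomial size by Lemma 2.4(2).

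Finally, the labeling of $\Gamma$ is injective on fundamental groups. The word of an arc of $C$ in the edges of $\Gamma$ is therefore determined by its label and its endpoints. It can be recovered by closing up along a maximal tree, applying Proposition 4.1(2), and reducing. So these words also have polynomial size. ∎

## 6 The lower bound

**Proposition 6.1.** *From a quantified Boolean formula one can construct, in polynomial time, a segment of free groups with bounded ranks and word lengths whose fundamental group is freely decomposable exactly when the formula is false.*

*Proof.* Let the formula be prenex, with variables $x_0,\dots,x_{n-1}$ and matrix in conjunctive normal form. Identify truth assignments with $\mathbb Z/2^n$ by binary digits.

*Words.* Take letters $a$ and $c_\alpha$ for $\alpha\in A_5$. A word with exponent sum zero in $a$ is a product of factors $a^ic_\alpha^{\pm1}a^{-i}$. Its *value* at $k\in\mathbb Z/2^n$ is the ordered product of the $\alpha^{\pm1}$ with $i\equiv k$.

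A family of words $(u_\alpha)$ *encodes* $U\subset\mathbb Z/2^n$ if $u_\alpha$ has value $\alpha$ on $U$ and $1$ elsewhere. The family $(c_\alpha)$ encodes $\{0\}$, and conjugation by $a^k$ translates the encoded set by $k$. Every $\alpha\in A_5$ is a commutator $[\beta,\gamma]$. If $u$ and $v$ encode $U$ and $V$, then $z_\alpha=[u_\beta,v_\gamma]$ encodes $U\cap V$, and $u_\alpha v_\alpha z_\alpha^{-1}$ encodes $U\cup V$.

The set where $x_i$ is false arises from $\{0\}$ by the operations $U\mapsto U\cup(U+2^j)$ for $j\ne i$. Translating it by $2^i$ gives the set where $x_i$ is true. So we can encode the matrix one clause at a time.

Eliminate quantifiers from the inside, using $U\mapsto U\cap(U-2^i)$ for $\forall x_i$ and $U\mapsto U\cup(U-2^i)$ for $\exists x_i$. The result is correct at all assignments whose eliminated digits are zero. The words $a^{2^i}$ are obtained by repeated squaring.

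We get a word $w_0$ whose value at $0$ is trivial exactly when the formula is false. It is computed with a bounded number of registers, by polynomially many instructions from a fixed finite list. Let $D$ be free on $a$, the $c_\alpha$ and the registers. Each instruction is an endomorphism $\psi_i$ of $D$, and $w_0=\psi_1\cdots\psi_M(r)$ for a register $r$.

On the subgroup of $D$ with even exponent sum in $a$, define $\eta$ by
$$a^2\mapsto a,\qquad b\mapsto b,\qquad aba^{-1}\mapsto1\qquad\text{for basis letters } b\ne a .$$
Let $\pi\colon D\to A_5$ send $c_\alpha$ to $\alpha$ and all other letters to $1$. Then $\eta^n(w_0)$ is defined, and $\pi\eta^n(w_0)$ is the value of $w_0$ at $0$.

*Monomorphisms.* Let $F=D*F(y,z)$, with retraction $\rho\colon F\to D$. Any homomorphism $\xi$ to $D$ from a free group with basis $(b_i)$ lifts to a monomorphism into $F$, namely $b_i\mapsto\xi(b_i)y^izy^{-i}$. Injectivity is seen by retracting to $F(y,z)$.

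Lift $\psi_i\rho$ to $\hat\psi_i\colon F\to F$. Lift $\eta\rho$ to $\hat\eta\colon E\to F$, where $E$ has index two in $F$. Put $w=\hat\psi_1\cdots\hat\psi_M(r)$ and $K=\ker\pi\rho$. Then $\hat\eta^n(w)$ is defined, and it lies in $K$ exactly when the formula is false.

Take copies $F^0,\dots,F^n$ of $F$, and glue $E\le F^i$ into $F^{i+1}$ by $\hat\eta$. Let $A$ be the double of this segment along $K\le F^n$. Regard $w$ as an element of $F^0$, and let $w'$ be its mirror image. Then $w=w'$ in $A$ exactly when the formula is false.

The group $A$ fixes a vertex of any tree on which it acts with trivial edge stabilizers. To see this, let $B$ be the middle amalgam, so that $K$ is normal in $B$ with quotient $A_5*A_5$. If $T_K$ were non-empty, this infinite quotient would act freely on the finitely many edges of $T_K/K$. So $K$ fixes a vertex. That vertex is unique and hence is fixed by $B$. Since $E$ is normal in $F$, the same reasoning applies in turn to $F^{n-1},\dots,F^0$ and their mirror images.

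*The group.* Let
$$G=\langle A,t,p,q\mid p^2=tw,\ q^2=tw'\rangle .$$
To present $G$ by a segment, prolong the segment for $A$ at both ends by $M$ edges with group $F$. Attach them by $\hat\psi_1,\dots,\hat\psi_M$ towards the middle and by the identity away from it. Add a free factor $\langle t\rangle$ to every vertex and edge group. Then adjoin a square root of $tr$ at each end. All pieces come from a fixed finite list.

If $w=w'$, then $G=A*\langle p,q\mid p^2=q^2\rangle$.

Otherwise $G$ is the amalgam of $A$ and $F(p,q)$ that identifies the infinite order elements $w'^{-1}w$ and $q^{-2}p^2$. The latter is not a power of a primitive element, since killing it gives the Klein bottle group. So it lies in no proper free factor of $F(p,q)$. In a free splitting of $G$, the subgroup $A$ would fix a vertex. Then $F(p,q)$ would also fix a vertex, necessarily the same one. Thus $G$ is freely indecomposable. ∎

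## 7 Proof of the Main Theorem

Call a quantity *moderate* if it is at most $2^{\operatorname{poly}(N)}$. Section A.2 deduces from Propositions 4.1 and 5.1 that a refinement is efficient, and that it multiplies the length of the state by a moderate factor. Since there are $O(N)$ changes, all states have moderate length.

*Proof of Theorem 1.2(1) and (2).* By Lemma 2.4(3) the algorithm runs in polynomial space, and it is correct by Theorem 2.3. The group is freely decomposable exactly when $m+k\ge2$. Hardness follows from Proposition 6.1 and the PSPACE-completeness of quantified Boolean formulas [SM]. ∎

For a 2-complex $X$, let $\Pi(X)$ be the group with the 1-cells as generators and the 2-cells as relators. It is the free product of a free group and the fundamental groups of the components. Put $\Pi=\Pi(X(\sigma_0))$. This group contains every $G_v$, and in it the maps $\varphi_e$ and $\varphi_{\bar e}$ are conjugate.

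**Lemma 7.1.** *If $G$ is free, then $\Pi$ embeds in a free group so that its generators have images of moderate length.*

*Proof.* The final state is empty, so its complex is a graph. It is reached by $O(N^2)$ of the modifications in the proof of Theorem 2.3, if consecutive unfoldings are counted as one. So it suffices to find, for each modification from $X$ to $X'$, a monomorphism from $\Pi(X)$ to the free product of $\Pi(X')$ with a free group that sends generators to words of moderate length.

For deletions this is clear. The modifications (a) and (b), and the restoration of the rose, are maps $f\colon X\to X'$ that are injective on the fundamental group of each component. We claim that $f$ can be chosen to send 1-cells to paths of moderate length.

On vertex and edge graphs, the maps involved are blowups, retractions, foldings, labelings, bonding maps, and their homotopy inverses. Propositions 4.1(2) and 5.1 bound them. Extending over a cylinder requires a homotopy between two moderate maps of graphs. Its tracks can be taken moderate, because conjugate tuples in a free group have a conjugator of length linear in their total length. A collapse sends the free face across the rest of its square. This proves the claim.

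Introduce a new letter $z_p$ for each vertex $p$ of $X$. Send a 1-cell $x$ from $p$ to $q$ to $z_pf(x)z_q^{-1}$. Choosing a maximal tree in each component shows that this defines the required monomorphism. ∎

The next argument adapts [PR]. We use the following result of Kempa–Prezza [KP, Theorem 3.14]. If a word of length $L$ has $\gamma$ positions such that every subword has an occurrence containing one of them, then its size is $O(\gamma\log^2L)$.

**Lemma 7.2.** *If $G$ is free, then there is an embedding $\theta$ of $\Pi$ in a free group under which the generators have images of moderate length and of size $\operatorname{poly}(N)$.*

*Proof.* Add generators for the rules of the input SLPs, so as to present $\Pi$ with $O(N)$ generators and $O(N)$ relations $XYZ=1$. Among all embeddings $\theta$ in free groups, choose one minimizing the total length of the images of the generators. This total is moderate by Lemma 7.1.

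Each relation gives factorizations without cancellation
$$\theta(X)=PQ^{-1},\qquad\theta(Y)=QR^{-1},\qquad\theta(Z)=RP^{-1}.$$
In the words $\theta(X)^{\pm1}$, mark these *break points*. Match the corresponding positions in the two copies of each of $P^{\pm1},Q^{\pm1},R^{\pm1}$.

Give each equivalence class of positions its own letter, with inverse classes receiving inverse letters. The relations still hold, and $\theta$ factors through the resulting homomorphism. That homomorphism is therefore injective, and it has the same lengths. So we may assume that all occurrences of a letter are connected by matchings.

Suppose a subword $u=ab\cdots$ of length at least two has no occurrence with a break point in its interior. Then every matching defined at the first letter of an occurrence of $u$ carries it to another occurrence of $u$. Thus every $a$ is followed by $b$. It follows that $b\ne a^{\pm1}$, and the automorphism $a\mapsto ab^{-1}$ shortens $\theta$. This is a contradiction.

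Now apply [KP] to the concatenation of the words $\theta(X)^{\pm1}$, using the $O(N)$ positions next to break points and ends of words. ∎

**Lemma 7.3.** *If $G$ is free, then every label in every state reached by the algorithm has size $\operatorname{poly}(N)$.*

*Proof.* Let $\Theta(\sigma)$ be the disjoint union of the Stallings graphs of the groups $\theta\varphi_e(H)$, for $H\in\sigma(e)$. It does not depend on the orientations of the edges, and its length is moderate. By Lemma 7.2 and Proposition 4.1, the labels of $\Theta(\sigma_0)$ have polynomial size. So do the labels of the Stallings graph $\Gamma_v$ of $\theta(G_v)$.

Let $\sigma'$ be the refinement of $\sigma$ at $v$. The components of $\Theta(\sigma)$ belonging to edges at $v$ immerse in $\Gamma_v$. They form a pair representing $G_v$ with its family of subgroups. By Proposition 2.2, the refinement is the same when computed from this pair.

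Hence Propositions 5.1 and 4.1 produce $\Theta(\sigma')$ from $\Theta(\sigma)$ and $\Gamma_v$ by $\operatorname{poly}(N)$ edits. No change of alphabet occurs between refinements. So Lemma 2.4(2) applies to the whole sequence at once, and all the $\Theta(\sigma)$ have labels of polynomial size.

Finally, the Stallings graph of $\theta\varphi_e(H)$ immerses in that of $\theta\varphi_e(G_e)$. Joining its basis loops to the basepoint of the latter gives generators of polynomial size for the image of a $G_e$-conjugate of $H$. Proposition 4.1 rewrites them in the basis of $G_e$ and folds them to the Stallings graph of $H$, in polynomial time. So its labels have polynomial size. ∎

*Proof of Theorem 1.2(3).* Run Steps 0 and 1 on SLPs. By Lemmas 7.3 and 2.4(3), there is a fixed polynomial $T$ such that they finish within time $T(N)$ whenever $G$ is free. Answer "free" exactly when they finish within this time with the empty state. This answer is correct by Theorem 2.3. ∎

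Two questions remain.

**Question 1.** Is free decomposability already PSPACE-hard for edge groups of rank two?

**Question 2.** Can the Stallings–Dunwoody decomposition of a finite graph of virtually free groups be found in polynomial space?

## Appendix A Bookkeeping

### A.1 Proof of Lemma 2.4

Apart from reading, the operations in (1) are standard polynomial time operations on SLPs [Lo]. On written words all of them, including reading, need only logarithmic space. For free reduction this follows from the logarithmic space solution of the word problem [LZ]: repeatedly jump to the last prefix equal in the group to the current one, and output the next letter.

We use Jeż's recompression [J1], in the form of [I, Theorem 2 and Section 3.1]. From an SLP for a word $w$ of size $g$, it computes in polynomial time a grammar with $O(g\log|w|)$ symbols. This grammar describes words $w=w_0,w_1,\dots,w_h$ with $h=O(\log|w|)$ and $|w_h|=1$.

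The word $w_{j+1}$ arises by dividing $w_j$ into groups and giving equal groups equal names. Each group is a symbol, a pair of symbols, or a power of a symbol. Whether two adjacent symbols lie in one group depends only on $j$ and on those two symbols.

*Part (3).* On written words, recompute each intermediate letter when it is requested. The recursion has depth $M$, and each level uses space $\operatorname{poly}(n,\log L)$. On SLPs, recompress after every iteration. This leaves $O(g\log^2L)$ rules per word.

*Part (2).* Without free reductions, this is Hagenah's conversion of composition systems to SLPs; see [Lo]. We show that reductions can be eliminated at polynomial cost.

Keep a list of words closed under inversion. Each entry is either an *atom*, meaning a reduced word already constructed without reductions, or a concatenation of two earlier entries. Construct the reduced form of each entry as well. For $YZ$ it is a prefix of the reduced form of $Y$ followed by a suffix of that of $Z$.

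A reduction now just adds an atom. A prefix or suffix of an entry of depth $d$ is obtained by cutting one atom and adding at most $d$ concatenations, and it has depth at most $d$. So depths stay $O(g+M)$, and the list has $O((g+M)^2)$ entries.

*Reading.* The corresponding decision problem is treated in [J2]. We also need the path, so we give a proof, using the local consistency of recompression as in [I].

Call a boundary between symbols of $w_j$ a *$j$-boundary*. We claim that for every word $u$ there is a set $Z_j$ of at most $2j+2$ positions in $u$ with the following property: in every occurrence of $u$ in $w$, the last $j$-boundary, if there is one, lies in $Z_j$.

Inductively, there is a possibly empty interval $I_j$ of $u$, with ends in $Z_j$, that is divided into the same symbols of $w_j$ in every occurrence, while all other $j$-boundaries lie in $Z_j$. Start with $I_0=u$. The boundaries interior to $I_j$ that survive to level $j+1$ are the same in every occurrence. Let $I_{j+1}$ be their hull, and add its ends to $Z_j$ to get $Z_{j+1}$. This proves the claim.

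Call the vertices of the graph, and the points of the sets $Z_j$ for the labels of its oriented edges, *special*. There are polynomially many. If reading an occurrence of a symbol passes through a vertex, then it starts at a special point, because the edge on which it starts has been read completely.

Read the top symbol recursively. A symbol whose reading stays within one edge is handled by a longest common prefix computation. Otherwise, expand the symbol and store the result for this symbol and starting point. Polynomially many results are stored.

For a power $Y^k$, one prefix computation passes all consecutive copies of $Y$ within an edge. The next copy fails or starts at a special point. Once such a point repeats, the path is periodic, and the remaining full periods are skipped by division. Each stored result adds polynomially many rules to an SLP for the path. ∎

### A.2 Refinements

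To refine at $v$, choose a base vertex in each $\Sigma_H$, apply $\varphi_e$ to its labels, and fold. The cores of the results form a pair over the rose of $G_v$. Apply Proposition 5.1 to this pair.

Throughout, record the images of the ends of arcs under the label-preserving map from the current $C$ to the initial one. After each move these points are updated by reading.

Take basis loops for a component of the terminal $C$. Conjugate them by an embedded path from the original base vertex to the recorded point. This gives generators for the corresponding free factor of $\varphi_e(H)$. Rewrite them in the basis of $G_e$ by Proposition 4.1(2), and fold. The result is the new state, which differs from the old one exactly when $\kappa$ has dropped.

All these operations are efficient. Applying $\varphi_e$, unfolding and rewriting each multiply lengths by at most $2^{\operatorname{poly}(N)}$, independently of the state. In Step 2, the terminal pairs give bases for the vertex groups and the maps of the edge graphs into them. Proposition 4.1(2) then gives the bonding maps.
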